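\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[On the generalized subordination principle]{On the generalized subordination principle\\ for fractional resolvent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Li, Chen and Li. If $A$ is
sectorial of angle $\pi-\alpha\pi/2$, $0<\alpha\le 2$, then
$-A^\beta$ generates a bounded analytic $\gamma$-times resolvent
family whenever $0<\gamma<2$ and $0<\beta<\frac{2-\gamma}{2-\alpha}$.
This family is a Cauchy integral when $A$ is invertible, and it is
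subordinate to the bounded $\alpha$-times resolvent family generated
by $-A$ when there is one. We read all three assertions off one
absolutely convergent integral. No generation theorem, no
approximation theorem and no information on the resolvent of
$A^\beta$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider, for an operator $A$ on a Banach space and $0<\alpha\le2$,
the Volterra equation
$$
u(t)=x-\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}Au(s)\,ds .
$$
When it is well-posed, its solution operators form the $\alpha$-times
resolvent family generated by $-A$ (cf. \cite{Baj,Pru}). The orders
$\alpha=1$ and $\alpha=2$ give $C_0$-semigroups and cosine functions.
There are two classical ways to obtain a new family by integrating a
given one against a scalar kernel. Yosida \cite{Yo} (see also Kato
\cite{Ka}) passed from $A$ to $A^\beta$ for $\alpha=1$ and
$0<\beta<1$, and Bajlekova \cite{Baj} lowered the order $\alpha$ while
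keeping $A$.

In 2010 Li, Chen and Li \cite[Theorem 3.1]{LCL} proved a generalized
subordination principle, in which the power and the order change
together. It is restated as Theorem \ref{main} below. Bazhlekova
\cite{Baz} later treated the case where the given family is a
semigroup and both the power and the new order are at most $1$, by
composing the two classical formulas. Abadias and Miana
\cite{AM1,AM2} extended the change of order to regularized families
and to convolution algebras, and refer to \cite{LCL} for fractional
powers. The original proof is the only one of the full theorem that
we know.

That proof obtains generation from two quoted results, the
sectoriality of $A^\beta$ and the generation theorem for analytic
resolvent families. It then inserts a Cauchy formula for the
resolvent of $A^\beta$ into the complex inversion formula. Finally it
proves subordination in three stages: for invertible $A$, for
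analytic families by letting $A+\eps\to A$, and in general by letting
$\alpha'\uparrow\alpha$. The last two stages rest on two
approximation theorems from \cite{LZ}. This suggests two questions.

$(Q_1)$ Can the family generated by $-A^\beta$ be constructed without
studying the resolvent of $A^\beta$?

$(Q_2)$ Can subordination be proved in one step, for all $A$ at once?

Both answers are positive. The family ought to be the Mittag-Leffler
function $E_\gamma(-t^\gamma A^\beta)$. The obstacle is that
$E_\gamma(0)=1$, while $(A-\mu)^{-1}$ may grow like $1/|\mu|$, so the
Cauchy integral need not converge absolutely at the origin. We
subtract $1/(1+r\mu)$ and add back the corresponding resolvent:
\begin{equation}\label{key}
S(t)=(I+rA)^{-1}+\frac1{2\pi i}\int_{\partial\Sigma_\omega}
\Big(E_\gamma(-t^\gamma\mu^\beta)-\frac1{1+r\mu}\Big)(A-\mu)^{-1}d\mu .
\end{equation}
The result does not depend on $r>0$. The choice
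$r=|t|^{\gamma/\beta}$ shows that $S$ is bounded, the choice $r=1$
shows that it is analytic, and the Volterra equation is inherited
from the scalar function. For subordination we write each resolvent
in \eqref{key} as a Laplace integral and apply Fubini's theorem. The
two correction terms then cancel by Cauchy's formula.

The subtraction itself is not new. It defines the extended
Dunford--Riesz calculus in Haase's book \cite[Section 2.3]{Ha}. The
same book uses it, together with scaling, for fractional powers and
holomorphic semigroups, and compares this calculus with the Phillips
calculus of a semigroup \cite[Chapter 3]{Ha}. These arguments are our
models. Our contribution is the observation that, applied directly to
$E_\gamma(-t^\gamma\mu^\beta)$, this device replaces all the
intermediate results listed above.

Section 2 contains the definitions and the two standard tools, a
scalar estimate and the product rule for Cauchy integrals. Their
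proofs are included, so no result of operator theory has to be quoted
in the proof of the theorem, which is given in Section 3.

\section{Preliminaries}

All operators act on a complex Banach space $X$, and $B(X)$ denotes
the bounded ones. Powers of complex numbers are principal values. We
put $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ and write $*$ for
convolution on $(0,\infty)$. Let
$\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$ for $0<\omega<\pi$, and
$\Sigma_0=(0,\infty)$.

The boundary $\partial\Sigma_\omega$ is oriented from
$\infty e^{-i\omega}$ through $0$ to $\infty e^{i\omega}$. Thus the
negative axis lies on its left and $\Sigma_\omega$ on its right.
Suppose that a function has finitely many poles on one of the two
sides, is otherwise holomorphic there up to the rays, and is
$O(|\mu|^{-1+\eps})$ at $0$ and $O(|\mu|^{-1-\eps})$ at $\infty$ on
that side, for some $\eps>0$. Then its integral
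$\frac1{2\pi i}\int_{\partial\Sigma_\omega}$ is the sum of the
residues on the left, or minus the sum of those on the right,
respectively. We call this \emph{closing the contour} to the left or
to the right.

The Mittag-Leffler function is the entire function
$E_\gamma(z)=\sum_{k\ge0}z^k/\Gamma(\gamma k+1)$. Termwise
integration gives
\begin{equation}\label{ML1}
E_\gamma(-t^\gamma w)-1=-w\int_0^tg_\gamma(t-s)E_\gamma(-s^\gamma w)\,ds,
\quad t>0,\ w\in\mathbb C .
\end{equation}
For $0<\gamma<2$ and $0<\psi<\pi-\gamma\pi/2$ we have the classical
estimate \cite[Theorem 1.6]{Po}
\begin{equation}\label{ML2}
|E_\gamma(-w)|\le \frac{C}{1+|w|},\quad w\in\Sigma_\psi .
\end{equation}
Indeed, if $\pi/2<\kappa<\pi$ and $\gamma\kappa+\psi<\pi$, then
$|\lambda^\gamma+w|\ge c|w|$ for $\lambda\in\overline{\Sigma_\kappa}$.
So the loop in Hankel's formula
$E_\gamma(-w)=\frac1{2\pi i}\int e^\lambda\lambda^{\gamma-1}(\lambda^\gamma+w)^{-1}d\lambda$
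can be moved to $\partial\Sigma_\kappa$, where the same inequality
bounds the integral by $C/|w|$.

\begin{defn}
A closed densely defined operator $A$ is \emph{sectorial of angle}
$\theta\in[0,\pi)$ if $\sigma(A)\subset\overline{\Sigma_\theta}$ and,
for each $\omega\in(\theta,\pi)$, there is $M_\omega$ with
$\|(A-\mu)^{-1}\|\le M_\omega/|\mu|$ whenever $\mu\ne0$ and
$|\arg\mu|\ge\omega$.
\end{defn}

Fix such an operator. Let $\cE$ be the algebra of functions $F$ that
are holomorphic on some sector $\Sigma_\eta$, $\theta<\eta<\pi$, and
satisfy there
$$
F(z)=F(0)+O(|z|^\eps)\quad(z\to0),\qquad F(z)=O(|z|^{-\eps})\quad(z\to\infty)
$$
for some $\eps>0$ and some number $F(0)$. With $\theta<\omega<\eta$
and $r>0$, put
\begin{equation}\label{calc}
F(A)=F(0)(I+rA)^{-1}+\frac1{2\pi i}\int_{\partial\Sigma_\omega}
\Big(F(\mu)-\frac{F(0)}{1+r\mu}\Big)(A-\mu)^{-1}d\mu .
\end{equation}
The integral converges absolutely in $B(X)$, and the operators $F(A)$
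commute with one another. We write $j(z)=(1+z)^{-1}$ and
$J=(I+A)^{-1}$.

\begin{lem}[{cf. \cite[Section 2.3]{Ha}}]\label{product}
$F(A)$ is independent of $\omega$ and $r$. The map $F\mapsto F(A)$ is
linear and multiplicative, and $j(A)=J$.
\end{lem}

\begin{proof}
Independence of $\omega$ is Cauchy's theorem. Closing to the left
gives
$$
\frac1{2\pi i}\int_{\partial\Sigma_\omega}
\Big(\frac1{1+r\mu}-\frac1{1+\mu}\Big)(A-\mu)^{-1}d\mu=(I+rA)^{-1}-J,
$$
which is independence of $r$. So take $r=1$. Linearity and $j(A)=J$
are clear, and closing to the left gives $(j^2)(A)=J+(J^2-J)=J^2$.
Every element of $\cE$ is a multiple of $j$ plus a function vanishing
at $0$. It therefore remains to prove $F(A)H(A)=(FH)(A)$ when
$H(0)=0$.

Let $\theta<\omega'<\omega$. For $\mu=-1$ and for
$0\ne\mu\in\partial\Sigma_\omega$, the resolvent identity gives
$$
(A-\mu)^{-1}H(A)=\frac1{2\pi i}\int_{\partial\Sigma_{\omega'}}
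\frac{H(z)}{z-\mu}(A-z)^{-1}dz,
$$
since $\int_{\partial\Sigma_{\omega'}}H(z)(z-\mu)^{-1}dz=0$ by
closing to the right. Here $|z-\mu|\ge c|\mu|$ with $c>0$, so
Fubini's theorem yields
\begin{multline*}
F(A)H(A)=\frac1{2\pi i}\int_{\partial\Sigma_{\omega'}}
\Big[F(0)j(z)\\
+\frac1{2\pi i}\int_{\partial\Sigma_\omega}
\frac{F(\mu)-F(0)j(\mu)}{z-\mu}\,d\mu\Big]H(z)(A-z)^{-1}dz .
\end{multline*}
Closing the inner contour to the right shows that the bracket is
$F(z)$.
\end{proof}

For $\beta>0$ choose an integer $n>\beta$ and let
$h(z)=z^\beta j(z)^n$, so that $h\in\cE$ and $h(0)=0$. The fractional
power is defined as usual by $A^\beta=(I+A)^nh(A)$
\cite[Section 3.1]{Ha}. In other words,
\begin{equation}\label{power}
x\in D(A^\beta)\ \text{and}\ A^\beta x=y
\quad\Longleftrightarrow\quad h(A)x=J^ny .
\end{equation}
This operator is closed. Its domain contains the range of $J^n$,
which is dense because $J$ is bounded and has dense range. (In
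\cite{LCL}, $A^\beta$ is introduced as the strong limit of
$(A+\eps)^\beta$ as $\eps\downarrow0$. This is the same operator, see
\cite[Proposition 3.1.9]{Ha}.)

\begin{defn}
Let $B$ be closed and densely defined, and let $\alpha>0$. A strongly
continuous map $S:[0,\infty)\to B(X)$ with $S(0)=I$ is an
\emph{$\alpha$-times resolvent family generated by $B$} if
$S(t)B\subset BS(t)$ and
\begin{equation}\label{res}
S(t)x=x+\int_0^tg_\alpha(t-s)S(s)Bx\,ds,\quad x\in D(B),\ t\ge0 .
\end{equation}
It is \emph{bounded} if $\sup_{t\ge0}\|S(t)\|<\infty$. It is
\emph{bounded analytic of angle} $\varphi_0\in(0,\pi/2]$ if it
extends holomorphically to $\Sigma_{\varphi_0}$ and the extension is
bounded on $\Sigma_\varphi$ for each $\varphi<\varphi_0$.
\end{defn}

Such a family is unique, by the usual convolution argument (cf.
\cite{Pru}). If $S$ and $T$ are two of them and $x\in D(B)$, then by
\eqref{res} both $1*Sx$ and $1*Tx$ equal $S*Tx-g_\alpha*S*TBx$, and
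hence $S=T$.

\section{Generation and subordination for fractional powers}

We can now prove the theorem of \cite{LCL}. The proof of (a) answers
$(Q_1)$, and the proof of (c) answers $(Q_2)$.

\begin{thm}\label{main}
Suppose that $0<\alpha\le2$, $0<\gamma<2$ and
$0<\beta<\frac{2-\gamma}{2-\alpha}$, the last bound being $\infty$ if
$\alpha=2$. Let $A$ be sectorial of angle $\theta=\pi-\alpha\pi/2$,
and let $\omega\in(\theta,\pi)$ satisfy $\beta\omega<\pi-\gamma\pi/2$.

(a) The operator $-A^\beta$ generates a bounded analytic
$\gamma$-times resolvent family $S_\gamma^\beta$ of angle
$$
\varphi_0=\min\Big\{\frac\pi2,\ \frac{\pi-\beta\theta}{\gamma}-\frac\pi2\Big\}.
$$

(b) When $0\in\rho(A)$, we have
$$
S_\gamma^\beta(t)=\frac1{2\pi i}\int_{\Gamma_\omega}
E_\gamma(-\mu^\beta t^\gamma)(A-\mu)^{-1}d\mu,\quad t>0,
$$
for any piecewise smooth path $\Gamma_\omega$ in
$\rho(A)\setminus(-\infty,0]$ that runs from $\infty e^{-i\omega}$ to
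$\infty e^{i\omega}$ with $\sigma(A)$ on its right.

(c) When $-A$ generates a bounded $\alpha$-times resolvent family
$S_\alpha$, we have, whether or not $0\in\rho(A)$,
$$
S_\gamma^\beta(t)x=\int_0^\infty f_{\alpha,\gamma}^\beta(t,s)S_\alpha(s)x\,ds,
\quad t>0,\ x\in X.
$$
The integral converges absolutely, and its kernel is
\begin{equation}\label{kernel}
f_{\alpha,\gamma}^\beta(t,s)=\frac1{2\pi i}\int_{\partial\Sigma_\omega}
E_\gamma(-\mu^\beta t^\gamma)(-\mu)^{1/\alpha-1}e^{-(-\mu)^{1/\alpha}s}d\mu .
\end{equation}
\end{thm}

\begin{proof}
Put $F_t(z)=E_\gamma(-t^\gamma z^\beta)$ and $\delta=\min\{1,\beta\}$.
The condition on $\beta$ says that $\beta\theta<\pi-\gamma\pi/2$, so
$\varphi_0>0$.

(a) Fix $0<\varphi<\varphi_0$ and choose $\eta\in(\theta,\pi)$ with
$\psi:=\gamma\varphi+\beta\eta<\pi-\gamma\pi/2$. Let
$t\in\Sigma_\varphi$, $z\in\Sigma_\eta$ and $r=|t|^{\gamma/\beta}$.
Then $t^\gamma z^\beta$ lies in $\Sigma_\psi$ and has modulus
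$|rz|^\beta$. For $|rz|\le1$, both $F_t(z)$ and $1/(1+rz)$ are
$1+O(|rz|^\delta)$. For $|rz|\ge1$, both are $O(|rz|^{-\delta})$, by
\eqref{ML2}. Hence
\begin{equation}\label{est}
\Big|F_t(z)-\frac1{1+rz}\Big|\le C\min\{|rz|^\delta,|rz|^{-\delta}\}
\end{equation}
with $C$ independent of $t$ and $z$. In particular $F_t\in\cE$. Since
$\varphi$ was arbitrary, we may define
$$
S(t)=F_t(A)\quad(t\in\Sigma_{\varphi_0}),\qquad S(0)=I .
$$
Use \eqref{calc} with this $r$ and any angle
$\omega'\in(\theta,\eta)$. The substitution $u=r|\mu|$ gives
$$
\|S(t)\|\le M_{\omega'}+\frac{CM_{\omega'}}{\pi}
\int_0^\infty\min\{u^\delta,u^{-\delta}\}\frac{du}{u}
=M_{\omega'}\Big(1+\frac{2C}{\pi\delta}\Big),\quad t\in\Sigma_\varphi .
$$
For $t$ in a compact subset of $\Sigma_\varphi$, the same reasoning
gives \eqref{est} with $r=1$ and a uniform constant. With $r=1$ the
integrand in \eqref{calc} is holomorphic in $t$, and therefore so is
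$S$.

Next we identify the generator. Let $t>0$, take $w=z^\beta$ in
\eqref{ML1} and multiply by $j(z)^n$:
$$
F_t(z)j(z)^n-j(z)^n=-\int_0^tg_\gamma(t-s)F_s(z)h(z)\,ds .
$$
The left side and each $F_sh$ belong to $\cE$ and vanish at $0$, and
$|F_sh|\le C|h|$. Integrate against $\frac1{2\pi i}(A-z)^{-1}dz$ over
$\partial\Sigma_{\omega'}$. By Fubini's theorem and Lemma
\ref{product},
\begin{equation}\label{volt}
S(t)J^n-J^n=-\int_0^tg_\gamma(t-s)S(s)h(A)\,ds .
\end{equation}
The right side is $O(t^\gamma)$. As $S$ is bounded and $J^n$ has
dense range, $S$ is strongly continuous at $0$. Now let
$x\in D(A^\beta)$ and $y=A^\beta x$, so that $h(A)x=J^ny$. Then
$h(A)S(t)x=J^nS(t)y$, which by \eqref{power} shows that
$S(t)A^\beta\subset A^\beta S(t)$. Applying \eqref{volt} to $x$ and
cancelling the injective operator $J^n$, we get
$$
S(t)x-x=-\int_0^tg_\gamma(t-s)S(s)A^\beta x\,ds .
$$
This proves (a), with $S_\gamma^\beta=S$.

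(b) From now on $t>0$ is fixed and $G=F_t-j$. Taking $\varphi$ small
above, we can arrange $\eta>\omega$. So for every $A$ as in the
theorem,
\begin{equation}\label{rep}
S(t)=(A+1)^{-1}+\frac1{2\pi i}\int_{\partial\Sigma_\omega}G(\mu)(A-\mu)^{-1}d\mu,
\qquad \int_{\partial\Sigma_\omega}|G(\mu)|\frac{|d\mu|}{|\mu|}<\infty .
\end{equation}
Suppose that $K$ is holomorphic outside $\overline{\Sigma_\theta}$
and, in $|\arg\mu|\ge\omega$, is $O(|\mu|^{-1+\eps})$ at $0$ and
$O(|\mu|^{-1})$ at $\infty$. Closing to the left gives
$\frac1{2\pi i}\int_{\partial\Sigma_\omega}jK\,d\mu=K(-1)$, that is,
\begin{equation}\label{cancel}
K(-1)+\frac1{2\pi i}\int_{\partial\Sigma_\omega}G(\mu)K(\mu)\,d\mu
=\frac1{2\pi i}\int_{\partial\Sigma_\omega}F_t(\mu)K(\mu)\,d\mu .
\end{equation}
If $0\in\rho(A)$, we may take $K(\mu)=(A-\mu)^{-1}$, and the left
side is $S(t)$. The integrand on the right is holomorphic in
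$\rho(A)\setminus(-\infty,0]$, bounded near $0$, and
$O(|\mu|^{-1-\beta})$ at infinity in directions near $\pm\omega$. By
Cauchy's theorem $\partial\Sigma_\omega$ may be replaced by
$\Gamma_\omega$.

(c) Let $\mu\ne0$, $|\arg\mu|\ge\omega$ and
$\lambda=(-\mu)^{1/\alpha}$. Since $\omega>\theta$, we have
$\operatorname{Re}\lambda\ge c|\lambda|$ with
$c=\cos\frac{\pi-\omega}{\alpha}>0$. The Laplace transform of
\eqref{res} for $S_\alpha$ reads
$$
\int_0^\infty e^{-\lambda s}S_\alpha(s)(\lambda^\alpha+A)y\,ds=\lambda^{\alpha-1}y,
\quad y\in D(A).
$$
Take $y=(A-\mu)^{-1}x$ and write
$K_s(\mu)=\lambda^{1-\alpha}e^{-\lambda s}
=(-\mu)^{1/\alpha-1}e^{-(-\mu)^{1/\alpha}s}$. Then
\begin{equation}\label{lap}
(A-\mu)^{-1}x=\int_0^\infty K_s(\mu)S_\alpha(s)x\,ds,
\qquad \int_0^\infty|K_s(\mu)|\,ds\le\frac1{c|\mu|}.
\end{equation}
Insert this into both terms of \eqref{rep}, the first with $\mu=-1$.
By the inequalities in \eqref{rep} and \eqref{lap} the double integral
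converges absolutely, so
$$
S(t)x=\int_0^\infty\Big[K_s(-1)+\frac1{2\pi i}
\int_{\partial\Sigma_\omega}G(\mu)K_s(\mu)\,d\mu\Big]S_\alpha(s)x\,ds .
$$
Since $|K_s(\mu)|\le|\mu|^{1/\alpha-1}e^{-cs|\mu|^{1/\alpha}}$,
identity \eqref{cancel} applies to $K_s$ for every $s>0$. It says
that the bracket is $f_{\alpha,\gamma}^\beta(t,s)$.
\end{proof}

\begin{rem}
(a) The statement makes explicit three conventions that are implicit
in \cite{LCL}: the orientation of $\partial\Sigma_\omega$, the side
of $\Gamma_\omega$ on which the spectrum lies, and the bound
$\omega<\pi$ that goes with principal powers. If the integrands in
(b) and \eqref{kernel} are continued analytically in $\arg\mu$,
Cauchy's theorem allows each ray to be turned further without
changing the integrals, as long as $\beta\omega<\pi-\gamma\pi/2$ and
$\omega<2\pi-\theta$.

(b) The proof also shows that
$f_{\alpha,\gamma}^\beta(t,\cdot)\in L^1(0,\infty)$. The subtraction
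is what makes this visible. Taking absolute values directly in
\eqref{kernel} and integrating in $s$ leads to
$\int_{\partial\Sigma_\omega}|F_t(\mu)|\,|d\mu|/|\mu|$, which
diverges at the origin.

(c) The proof of (c) uses nothing about $F_t$ except that it belongs
to $\cE$. Thus every $F(A)$, $F\in\cE$, is the strong integral of
$S_\alpha$ against the integrable kernel
$\frac1{2\pi i}\int_{\partial\Sigma_\omega}F(\mu)K_s(\mu)\,d\mu$,
with $\omega$ as in \eqref{calc}. For $\alpha=1$ this is the known
compatibility with the Phillips calculus \cite[Section 3.3]{Ha}.
\end{rem}

We close with a classical case, which confirms the sign and the
orientation in \eqref{kernel}.

\begin{example}
Let $-A$ generate a bounded cosine function, and take $\alpha=2$,
$\beta=1/2$, $\gamma=1$. Substitute $u=\mu^{1/2}$ in \eqref{kernel}.
Then $(-\mu)^{1/2}$ is $-iu$ on the upper ray and $iu$ on the lower
one, and
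$$
f_{2,1}^{1/2}(t,s)=\frac1\pi\Big(\frac1{t-is}+\frac1{t+is}\Big)
=\frac{2t}{\pi(t^2+s^2)} .
$$
So the semigroup generated by $-A^{1/2}$ is the Poisson integral of
the cosine function.
\end{example}

\end{document}
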